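\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\cal B}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{The discrete bicycle transformation in cylindrical coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

Think of a bicycle as a rigid segment whose rear end can move only along the segment. One rear track can be ridden in two directions, and the two resulting front tracks are said to be in the bicycle correspondence; see \cite{BLPT,LT}. A version of this correspondence for polygons goes back to \cite{Ho,PSW}. Its basic properties in all dimensions were established by S. Tabachnikov and E. Tsukerman \cite{TT}. We give a short proof of their main result, Theorems \ref{monod}--\ref{rec} below.

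We work in $\R^n$, $n\ge 2$. A quadrilateral $ABCD$ is a {\it Darboux butterfly}, or simply a {\it butterfly}, if a reflection in some hyperplane exchanges $A$ with $C$ and $B$ with $D$. This property survives cyclic shifts and reversal of the vertices, and opposite sides of a butterfly have equal lengths. If $B\ne D$, then $A,B,D$ extend to a butterfly in exactly one way: $C$ is the mirror image of $A$ in the perpendicular bisector of $BD$.

Polygons $V=(V_1,V_2,\dots)$ and $W=(W_1,W_2,\dots)$ are in the {\it discrete bicycle correspondence}, written $\B_\ell(V,W)$, if for all $i$ one has $|V_iW_i|=\ell$ and $V_iV_{i+1}W_{i+1}W_i$ is a butterfly.\footnote{In \cite{TT}, one translates $W_i$ by the vector $V_iV_{i+1}$ and reflects the result in the line $W_iV_{i+1}$. The translated point is symmetric to $V_i$ about the midpoint of $W_iV_{i+1}$, so the outcome is the same.} This relation is symmetric, and $W$ has the same side lengths as $V$.

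Length parameters are assumed to be positive and different from the side lengths. Then $W_i\ne V_{i+1}$, so $W_i$ determines $W_{i+1}$. (For $\ell=|V_iV_{i+1}|$, the step is undefined at one point and constant elsewhere; this case is covered in Remark \ref{degen}.) If $V$ is a closed $k$-gon, the map $W_1\mapsto W_{k+1}$ is the {\it monodromy} $M_{V,\ell}$. It acts on the sphere of radius $\ell$ about $V_1$, which we identify with $S^{n-1}$.

The M\"obius transformations of a sphere are the restrictions of those compositions of inversions and similarities that preserve it. They form the Lorentz group $O^+(n,1)$, and hence have characteristic polynomials.

\begin{theorem} \label{monod}
For a closed polygon $V$, the map $M_{V,\ell}$ is a M\"obius transformation.
\end{theorem}

The next theorem is the source of the conserved quantities of the correspondence.

\begin{theorem} \label{conj}
Suppose that $\B_\ell(V,W)$ holds for closed polygons $V$ and $W$.\\
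1) For all $\lambda\ne\ell$, the maps $M_{V,\lambda}$ and $M_{W,\lambda}$ are conjugate in the M\"obius group.\\
2) For $\lambda=\ell$, they have the same characteristic polynomial, and they are conjugate unless exactly one of them is parabolic.
\end{theorem}

In \cite{TT}, conjugacy is asserted for every $\lambda$, but the conjugating map degenerates at $\lambda=\ell$. The exception in the second claim cannot be removed: Proposition \ref{example} gives a pair of hexagons for which conjugacy fails.

Next comes Bianchi permutability.

\begin{theorem} \label{comm}
If closed $k$-gons $V,W,S$ satisfy $\B_\ell(V,W)$ and $\B_\lambda(V,S)$, then some closed $k$-gon $T$ satisfies $\B_\lambda(W,T)$ and $\B_\ell(S,T)$.
\end{theorem}

V. Adler's {\it recutting} $R_i$ \cite{Ad1,Ad2} is defined when $V_{i-1}\ne V_{i+1}$. It replaces $V_i$ by the point $V_i'$ for which $V_iV_{i-1}V_i'V_{i+1}$ is a butterfly.

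\begin{theorem} \label{rec}
1) Recutting at a vertex does not change the monodromy based at any other vertex.\\
2) If $\B_\ell(V,W)$ holds and $R_iV$ is defined, then $R_iW$ is defined and $\B_\ell(R_iV,R_iW)$ holds.
\end{theorem}

The proof of Theorem \ref{monod} is the observation that one step of the construction is an inversion followed by a similarity. The other theorems rest on one fact: three butterflies with a common corner extend to a cube of six butterflies. We prove it by choosing cylindrical coordinates in which a butterfly is a parallelogram in the angular variable. The cube then closes up because addition of angles is commutative.

Let us compare this with earlier work. In \cite{TT}, the key step is the Butterfly Lemma, which characterizes the quadrilaterals with trivial monodromy. It is proved by multiplying $2\times2$ matrices, after a reduction to the plane by hyperbolic geometry, and both the lemma and its converse are used. The other known route is algebraic: one encodes the step in a noncommutative algebra and verifies a Lax or consistency equation. See \cite{PSW} for quaternions and $n=3$, and \cite[Exercise 6.19]{BS} and \cite{HSS} for associative algebras. Formula (\ref{inv}) below is Schief's discrete Calapso equation \cite{Sch}, whose consistency around a cube is known \cite{PTV}. Thus neither that formula nor the statement about the cube is new.

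The closest precursors of our argument are planar. In \cite[Proposition 4.1, Theorem 8, Remark 5.2]{TT}, angles are added along two concentric circles to study plane quadrilaterals, and it is noted that this gives another proof that a butterfly has trivial monodromy. The idea of adding angles is taken from there. A. Izosimov \cite[Appendix]{Iz} proves the braid relation for planar recutting by rearranging triangles about the same center. What we add is the use of the axis of the circle through the three neighbors of a vertex. This produces the whole cube at once, in every dimension, and makes the Lax matrices, the reduction to the plane and the converse of the Butterfly Lemma unnecessary.

Section \ref{basic} proves all of the above, except for the second claim of Theorem \ref{conj}, which is treated in Section \ref{equal}. Section \ref{int} gives a short proof of one more theorem of \cite{TT}, the conservation of Adler's integrals.

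\section{Proofs of the four theorems} \label{basic}

\noindent{\bf Proof of Theorem \ref{monod}.}
The reflection that exchanges two distinct points $B$ and $D$ is
$$
x\mapsto x+\frac{|x-D|^2-|x-B|^2}{|D-B|^2}\,(D-B).
$$
Taking $x=V_i$, $B=V_{i+1}$, $D=W_i$ and writing $a=|V_iV_{i+1}|$, we get
\begin{equation} \label{inv}
W_{i+1}=V_i+(\ell^2-a^2)\,\frac{W_i-V_{i+1}}{|W_i-V_{i+1}|^2}.
\end{equation}
As a function of $W_i$, this is an inversion centered at $V_{i+1}$ followed by a similarity. So the step is a M\"obius map from the sphere of radius $\ell$ about $V_i$ onto the one about $V_{i+1}$. We denote it by $M_{V_iV_{i+1},\ell}$ and call it the {\it transport} along $V_iV_{i+1}$. The monodromy is a composition of transports.
\proofend

Now we turn to the cube.

\begin{lemma}[Cube Lemma] \label{cube}
Let $X_1,X_2,X_3$ be distinct points, and let $OX_iX_{ij}X_j$, $1\le i<j\le3$, be butterflies. Then there is a point $Z$ such that
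$$
X_1X_{12}ZX_{13},\qquad X_2X_{12}ZX_{23},\qquad X_3X_{13}ZX_{23}
$$
are butterflies.
\end{lemma}

\proof
The points $X_1,X_2,X_3$ lie on a circle or on a line. For a circle, use cylindrical coordinates $(\theta,y)$ about its axis. Here $\theta\in\R/2\pi\Z$ is the polar angle in the plane of the circle, and $y$ consists of the polar radius and the $n-2$ Cartesian coordinates orthogonal to that plane; on the axis, $\theta$ is arbitrary. For a line, let $\theta\in\R$ be the Cartesian coordinate along it, and let $y$ consist of the other $n-1$.

In both cases the points $X_i$ have the same $y$, and every map $(\theta,y)\mapsto(c-\theta,y)$ is a reflection in a hyperplane. Therefore
\begin{equation} \label{par}
(\alpha,p),\ (\beta,q),\ (\gamma,p),\ (\delta,q)\quad\mbox{is a butterfly if}\quad \alpha+\gamma=\beta+\delta.
\end{equation}
Choose the origin of $\theta$ so that $O=(0,p)$, and write $X_i=(\theta_i,q)$. By (\ref{par}) and the uniqueness of the fourth vertex,
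$$
X_{ij}=(\theta_i+\theta_j,\,p).
$$
The point
$$
Z=(\theta_1+\theta_2+\theta_3,\,q)
$$
satisfies (\ref{par}) on each of the three remaining faces.
\proofend

\noindent{\bf Proof of Theorem \ref{conj}, first claim.}
Let $S$ be any polygon, closed or not, with $\B_\lambda(V,S)$. Since $\lambda\ne\ell$, we have $W_i\ne S_i$, so there is a unique butterfly $V_iW_iT_iS_i$. In other words, $T_i=M_{V_iW_i,\lambda}(S_i)$.

Apply the Cube Lemma at $O=V_i$ to the points $V_{i+1},W_i,S_i$, which are distinct because their distances from $V_i$ are. It gives butterflies
$$
V_{i+1}W_{i+1}ZS_{i+1},\qquad W_iW_{i+1}ZT_i,\qquad S_iS_{i+1}ZT_i.
$$
The first one shows that $Z=T_{i+1}$. The other two then give
\begin{equation} \label{perm}
\B_\lambda(W,T)\quad\mbox{and}\quad\B_\ell(S,T).
\end{equation}
Let $G=M_{V_1W_1,\lambda}$, a M\"obius map by (\ref{inv}). As $V$ and $W$ are closed, $T_1=G(S_1)$ and $T_{k+1}=G(S_{k+1})$. The point $S_1$ on the sphere was arbitrary, so
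\begin{equation} \label{GMG}
M_{W,\lambda}\,G=G\,M_{V,\lambda},
\end{equation}
as required.
\proofend

\noindent{\bf Proof of Theorem \ref{comm}.}
If $\lambda\ne\ell$, take the polygon $T$ from (\ref{perm}). It is closed because $T_i$ depends only on $V_i,W_i,S_i$. If $\lambda=\ell$, take $T=V$.
\proofend

\noindent{\bf Proof of Theorem \ref{rec}.}
Let $W$ be any polygon, closed or not, with $\B_\ell(V,W)$. The Cube Lemma, applied at $O=V_i$ to the distinct points $V_{i-1},V_{i+1},W_i$, gives butterflies
$$
V_{i-1}V_i'ZW_{i-1},\qquad V_{i+1}V_i'ZW_{i+1},\qquad W_iW_{i-1}ZW_{i+1}.
$$
By the first two, the transport along $V_{i-1}V_i'V_{i+1}$ takes $W_{i-1}$ to $Z$ and then to $W_{i+1}$. So it agrees with the transport along $V_{i-1}V_iV_{i+1}$, which is the first claim.

The point $V_{i\pm1}$ is the mirror image of $W_i$ in the perpendicular bisector of $V_iW_{i\pm1}$. Hence $V_{i-1}\ne V_{i+1}$ implies $W_{i-1}\ne W_{i+1}$, and $R_iW$ is defined. By the third butterfly, its new vertex is $Z$. This is the second claim.
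\proofend

\begin{remark} \label{degen}
{\rm Theorem \ref{comm} and the second claim of Theorem \ref{rec} do not mention the monodromy. They remain true when a length parameter equals a side length, provided, in the latter case, that both recuttings are defined. The same proofs apply, because the Cube Lemma also holds when exactly two of the $X_i$ coincide.

Indeed, let $X_1=X_2\ne X_3$. Then $X_{13}=X_{23}$; call this point $Y$. Any $Z$ that completes a butterfly $X_1X_{12}ZY$ settles two faces. The third face, $X_3YZY$, is a butterfly because $|YZ|=|X_1X_{12}|=|OX_1|=|YX_3|$.
}
\end{remark}

\section{Adler's integrals} \label{int}

Following \cite{Ad1,Ad2}, associate with a closed polygon the bivector and the vector
$$
A(V)=\sum_i V_i\wedge V_{i+1},\qquad J(V)=\sum_i\left(|V_{i+1}|^2\,V_i-|V_i|^2\,V_{i+1}\right).
$$
The next result is obtained in \cite{TT} by a computation with chains of tangent spheres. For $A$ in dimension three, see also \cite{PSW}.

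\begin{theorem} \label{AJ}
If closed polygons $V$ and $W$ satisfy $\B_\ell(V,W)$, then $A(V)=A(W)$ and $J(V)=J(W)$.
\end{theorem}

\proof
The contribution of a side to $A$ or $J$ changes sign when the side is reversed. Therefore $A(V)-A(W)$ and $J(V)-J(W)$ are the sums of the values of $A$ and $J$ on the butterflies $V_iV_{i+1}W_{i+1}W_i$. It suffices to show that these values vanish.

For any quadrilateral $U$,
\begin{align*}
A(U)&=(U_3-U_1)\wedge(U_4-U_2),\\
J(U)&=(|U_4|^2-|U_2|^2)(U_3-U_1)-(|U_3|^2-|U_1|^2)(U_4-U_2).
\end{align*}
If $U$ is a butterfly with the mirror $x\cdot\nu=h$, then $U_3-U_1=s\nu$ and $U_4-U_2=t\nu$ for some numbers $s,t$. The midpoints of the diagonals lie on the mirror, so $|U_3|^2-|U_1|^2=2hs$ and $|U_4|^2-|U_2|^2=2ht$. Both expressions are zero.
\proofend

\section{Case study: equal length parameters} \label{equal}

We use the standard classification of M\"obius transformations \cite[\S4.7]{Ra}. Each M\"obius transformation of $S^{n-1}=\R^{n-1}\cup\{\infty\}$ is conjugate to one of the following:
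\begin{itemize}
\item an orthogonal map $Q\in O(n)$ of the sphere (elliptic, including the identity);
\item $x\mapsto Qx+b$, where $Q\in O(n-1)$ and $Qb=b\ne0$ (parabolic);
\item $x\mapsto\mu Qx$, where $Q\in O(n-1)$ and $\mu>1$ (hyperbolic).
\end{itemize}
The eigenvalues of the Lorentz matrix are those of $Q$ together with, respectively, $\{1\}$, $\{1,1\}$ and $\{\mu,\mu^{-1}\}$.
\medskip

\noindent{\bf Proof of Theorem \ref{conj}, second claim.}
By (\ref{inv}), both monodromies depend continuously on $\lambda$ near $\ell$. Their characteristic polynomials agree for $\lambda\ne\ell$, and hence also for $\lambda=\ell$.

The characteristic polynomial distinguishes the hyperbolic type from the other two. Within each type it determines the conjugacy class: orthogonal matrices with equal eigenvalues are orthogonally conjugate, and $b$ can be moved to any other non-zero fixed vector of $Q$ by a linear similarity commuting with $Q$. So conjugacy can fail only if one monodromy is elliptic and the other is parabolic.
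\proofend

In particular, $M_{W,\ell}$ is hyperbolic whenever $M_{V,\ell}$ is. This is what \cite{TT} needs in order to iterate the correspondence in the plane.

It remains to show that the exception occurs. The example is a polygonal counterpart of the multiply traversed circles with trivial monodromy studied in \cite{BLPT}.

\begin{proposition} \label{example}
Let $V$ be an equilateral triangle with unit sides, traversed twice, and let $\ell=\sqrt{3/2}$. Then $M_{V,\ell}$ is the identity, and there is a closed plane hexagon $W$ with $\B_\ell(V,W)$ for which $M_{W,\ell}$ is parabolic.
\end{proposition}

\proof
Identify the plane with $\C$, and write a point at distance $\lambda$ from $V_i$ as $V_i+\lambda z$ with $|z|=1$. By (\ref{inv}), the transport along a side vector $e$ is
$$
z\mapsto\frac{\lambda z-e}{\lambda-\bar ez},\quad\mbox{with the matrix}\quad
L(e)=\begin{pmatrix}\lambda&-e\\-\bar e&\lambda\end{pmatrix}.
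$$
Let $e_1,e_2,e_3$ be the sides of the triangle, and put $P=L(e_3)L(e_2)L(e_1)$. Then $\det P=(\lambda^2-1)^3$ and
$$
{\rm Tr}\,P=2\lambda^3+2\lambda\sum_{i<j}e_i\cdot e_j=2\lambda^3-3\lambda=2\lambda(\lambda^2-\ell^2).
$$
By the Cayley--Hamilton theorem, the matrix of $M_{V,\lambda}$ is
$$
P^2=2\lambda(\lambda^2-\ell^2)P-(\lambda^2-1)^3I.
$$
At $\lambda=\ell$ this matrix is scalar. So $M_{V,\ell}$ is the identity, and every choice of $W_1$ yields a closed hexagon $W$. At the same value, $P$ is traceless and invertible, hence not scalar. Choose a point $z_0$ of the unit circle that it does not fix, and set $W_1=V_1+\ell z_0$.

Let $G=L(\ell z_0)$, and let $G^\#$ be its adjugate, so that $G^\#G=(\lambda^2-\ell^2)I$. By (\ref{GMG}), for $\lambda\ne\ell$ the map $M_{W,\lambda}$ has the matrix
$$
GP^2G^{-1}=2\lambda\,GPG^\#-(\lambda^2-1)^3I.
$$
The right-hand side is continuous in $\lambda$, and its determinant $(\lambda^2-1)^6$ is non-zero at $\lambda=\ell$. So it represents $M_{W,\ell}$ as well.

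At $\lambda=\ell$, the kernel of $G$ and the image of $G^\#$ are both the line spanned by $(z_0,1)$. Since $P$ moves this line, $GPG^\#\ne0$. Since $G^\#G=0$, the square of $GPG^\#$ is zero. Thus the matrix of $M_{W,\ell}$ is a non-trivial Jordan block, and $M_{W,\ell}$ is parabolic.
\proofend

\end{document}
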